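\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\rang}{\operatorname{Rang}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\bV}{\mathbf V}
\newcommand{\rest}{{\restriction}}
\newcommand{\then}{\underline{then}}
\newcommand{\Then}{\underline{Then}}
\newcommand{\Proof}{\noindent{\sc Proof:}\quad}
\newcommand{\QED}[1]{\hfill$\blacksquare_{\ref{#1}}$\medskip}
\newcommand{\Step}[2]{\medskip\noindent\underline{Step #1}: #2\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
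\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{SET THEORY WITHOUT CHOICE:\\ COUNTABLE INFORMATION SUFFICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two theorems in ZF+DC. First, if $\mu>\cf(\mu)>\aleph_0$ and the
ordinals below $\mu$ of countable cofinality carry a ladder system, then
$\mu^+$ is regular and not measurable; no cardinal arithmetic is assumed.
Second, ${}^\kappa\lambda$ can be well ordered if and only if $\cP(\kappa)$
and ${}^\omega\lambda$ can. These strengthen the two parts of Shelah's
theorem on singular $\mu=|\cH(\mu)|$, and his later improvements of them. The
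first part of his theorem is shown to hold in ZF.
\end{abstract}

\centerline{\sc Annotated Content}
\medskip

\noindent{\bf \S0 Introduction}
\begin{quotation}
[The two theorems, their sharpness, earlier work, open problems, notation.]
\end{quotation}

\noindent{\bf \S1 Definable families}
\begin{quotation}
[We fix the inner model $M=\HOD_p$. A counting argument shows that if $M$ is
nearly right about countable cofinality, then its regular cardinals cannot
get a small uncountable cofinality without being collapsed to a small size.]
\end{quotation}

\noindent{\bf \S2 From $\mu$ to $\mu^+$}
\begin{quotation}
[The main point is \ref{up}: $(\mu^+)^M$ cannot have countable cofinality.
The first theorem follows in \ref{succ}.]
\end{quotation}

\noindent{\bf \S3 The first missing sequence}
\begin{quotation}
[We analyze a minimal counterexample to the second theorem, and define its
ideal of small sets.]
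\end{quotation}

\noindent{\bf \S4 Bounding functions}
\begin{quotation}
[Products of $\kappa$ regular cardinals, computed in $M$, are cofinal in the
true products. We use scales on the initial segments of the product, and a
single filter which belongs to $M$.]
\end{quotation}

\noindent{\bf \S5 Well ordering ${}^\kappa\lambda$}
\begin{quotation}
[We finish the second theorem and apply it to $\cP(\mu)$.]
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Dependent choice does not prevent the successor of a singular cardinal from
being measurable. In the model of Apter and Magidor [ApMg], DC holds,
$|\cH(\aleph_\omega)|=\aleph_\omega$, and $\aleph_{\omega+1}$ is measurable.
Shelah showed that uncountable cofinality is different. By [Sh 497, 0.1 and
4.6], in ZF+DC, if $\mu>\cf(\mu)>\aleph_0$ and $|\cH(\mu)|=\mu$ then
\begin{description}
\item[(I)] $\mu^+$ is regular and not measurable,
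\item[(II)] $\cP(\mu)$ can be well ordered.
\end{description}
We ask how much of the well ordering of $\cH(\mu)$ is needed for each.

A \emph{ladder system on $\mu$} assigns to every $\alpha<\mu$ of cofinality
$\aleph_0$ an unbounded subset of order type $\omega$. For (I) even less is
enough. Let $\otimes^\omega_\mu$ mean that there are $\theta<\mu$ and a
sequence
\[
\langle c_\alpha:\theta<\alpha<\mu,\ \cf(\alpha)=\aleph_0\rangle
\]
with $c_\alpha$ an unbounded subset of $\alpha$ and $\otp(c_\alpha)<\alpha$.

\begin{theorem}[ZF+DC]\label{A}
If $\mu$ is an aleph, $\mu>\cf(\mu)>\aleph_0$ and $\otimes^\omega_\mu$ holds,
\then\ $\mu^+$ is regular and not measurable.
\end{theorem}

Neither assumption can be dropped. The model of [ApMg] has a ladder system on
$\aleph_\omega$. Under AD+DC both $\aleph_3$ and $\aleph_4$ have cofinality
$\aleph_2$ (Martin; see [Ka, \S28]). Our proof also gives (I) from Shelah's
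hypothesis without DC, see \ref{concl1}.

For (II) we get an exact criterion.

\begin{theorem}[ZF+DC]\label{B}
Let $\kappa$ be an infinite aleph and $\lambda\geq2$ an ordinal. \Then\
${}^\kappa\lambda$ can be well ordered if and only if both $\cP(\kappa)$ and
${}^\omega\lambda$ can be well ordered.
\end{theorem}

In particular (II) needs only a well ordering of the bounded subsets of
$\mu$, of any length, see \ref{concl2}.

We turn to earlier work, first on (I). It is remarked in [Sh 497, 4.6A] that
it suffices to choose cofinal subsets of least order type in all limit
ordinals below $\mu$, provided there is a well orderable nice family of
filters on $\cf(\mu)$. In [Sh 835], (I) is derived under restrictions on
$\mu$ from a well ordering of the countable sets, and from weaker relatives of
this. In [Sh 1005] every $[\lambda]^{\aleph_0}$ is assumed to be well
orderable, and (I) is proved for singular $\mu$ such that
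$|\alpha|^{\aleph_0}<\mu$ for all $\alpha<\mu$. The introduction there asks
about singulars where this fails; \ref{concl1}(2) covers all singulars.

Closest to \ref{A} is Larson and Shelah [LrSh 925, 3.1 and 3.2]. If a ladder
system on $\mu^+$ is given, (I) follows from their result and [Sh 497, 4.2].
Our \ref{cof} is their argument, in the form given to it in ZFC by Goldberg
[Go, 2.8]. What is new in \ref{A} is that no arithmetic is assumed and, at the
same time, nothing is assumed between $\mu$ and $\mu^+$. In ZFC there is a
related theorem of Goldberg and Poveda (see [BCGHP, \S1]): if $\mu$ is a strong
limit singular of uncountable cofinality and $\HOD$ computes the successors of
stationarily many cardinals below $\mu$, then it computes $\mu^+$.

As for (II), the direction ``if'' of \ref{B} is proved in [Sh 835] with
$\cP(\cP(\kappa))$ in place of $\cP(\kappa)$. The extra power set comes from
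listing all $\aleph_1$-complete filters on $\kappa$, and most of our work goes
into avoiding this list. Benhamou, Cummings, Goldberg, Hayut and Poveda
[BCGHP] proved in ZFC that a singular $\mu$ of uncountable cofinality with
$2^{\cf(\mu)}<\mu$ is not the first ordinal with a subset outside $\HOD$. In
\ref{concl2}(1) we drop the inequality and weaken AC to DC. The form
\ref{closed} of our theorem resembles Magidor's covering theorem [AbMg, 2.33],
with definability taking the place of GCH in the inner model.

We borrow the closure operation of \ref{closure} from [Sh 835, \S1] and
[Sh 1005, \S0]. Minimizing a function modulo an $\aleph_1$-complete filter
goes back to Galvin and Hajnal [GH]. The local scales, the projection of
functions to a small set, and the descent in \S5 are tools of pcf theory
[Sh-g].

We have not settled the following.
\begin{description}
\item[(a)] Does \ref{A} hold in ZF?
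\item[(b)] Does \ref{B} hold in ZF?
\item[(c)] (ZF+DC) Suppose $\mu>\cf(\mu)>\aleph_0$ and $|\cP(\alpha)|<\mu$ for
each $\alpha<\mu$, but no sequence of well orderings is given. Does (I) hold?
\end{description}

\begin{notation}{\em
We work in ZF, and further assumptions appear in square brackets. Cardinals
are alephs. Cardinalities, cofinalities and successors are those of $\bV$
unless a model is named. An aleph $\mu$ is singular if $\cf(\mu)<\mu$, even
when it is a successor. The cofinality of a successor ordinal is $1$.

As in [Sh 1005], $\mu^+$ is a \emph{true successor} if there is a sequence
$\langle e_\xi:0<\xi<\mu^+\rangle$ with $e_\xi$ a function from $\mu$ onto
$\xi$.

For ordinal valued functions, $u\leq v$ is the pointwise order. For a filter
$D$, $u<_Dv$ means $\{j:u(j)<v(j)\}\in D$, and similarly for $\leq_D$, $=_D$.
For an ideal we use the dual filter.}
\end{notation}

\section{Definable families}

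\begin{convention}{\em
Throughout, $p$ is a set of ordinals, and \emph{definable} means definable in
$\bV$ from $p$ and ordinals. Let $M=\HOD_p$ be the class of hereditarily
definable sets. We use the standard facts (see [J, Ch.~13]) that $M$ is an
inner model of ZFC, $p\in M$, and $M$ has a definable well ordering. Members of
$M$ can be used as parameters in definitions, and a definable set included in
$M$ belongs to $M$. By choosing $p$ we can put into $M$ any given well ordered
sequence of sets of ordinals, or of sequences of ordinals.}
\end{convention}

\begin{observation}\label{count}
Assume $\delta$ is regular in $M$ and $\cZ$ is a definable family of subsets
of $\delta$ such that
\begin{description}
\item[$(*)$] for every $\beta<\delta$ there is $\gamma<\delta$ such that all
members of $\cZ$ meet the interval $[\beta,\gamma)$.
\end{description}
\Then\ every member of $\cZ$ has order type $\delta$.
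\end{observation}

\Proof Let $F(\beta)$ be the least $\gamma>\beta$ as in $(*)$. Then $F$ is
definable, so $F\in M$. Put $\beta_0=0$, $\beta_{\xi+1}=F(\beta_\xi)$, and take
suprema at limits. As $\delta$ is regular in $M$, we have $\beta_\xi<\delta$
for all $\xi<\delta$. Each member of $\cZ$ meets all the intervals
$[\beta_\xi,\beta_{\xi+1})$. \QED{count}

\begin{claim}\label{cof}
Assume
\begin{description}
\item[(a)] $\delta$ is regular in $M$ and $\rho=\cf(\delta)>\aleph_0$,
\item[(b)] $\cf^M(\alpha)\leq\theta$ whenever $\alpha<\delta$ and
$\cf(\alpha)=\aleph_0$,
\item[(c)] DC holds, or $\cP(\rho)$ can be well ordered.
\end{description}
\Then\ $|\delta|\leq\max\{\rho,|\theta|\}$.
\end{claim}

\Proof In $M$ choose, for limit $\alpha<\delta$, an unbounded
$d_\alpha\subseteq\alpha$ of order type $\cf^M(\alpha)$. For a club $E$ of
$\delta$ let
\[
Z(E)=\bigcup\{d_\alpha:\alpha\in E,\ \cf(\alpha)=\aleph_0\}.
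\]
The family of all the sets $Z(E)$ is definable. Fix a club $E^*$ of order type
$\rho$. By (b), $Z(E^*)$ is the image of a subset of $\rho\times\theta$. So it
suffices to check $(*)$ of \ref{count}.

Suppose $(*)$ fails for $\beta$. The intersection of two clubs is a club, so by
(c) we can choose $\beta<\gamma_0<\gamma_1<\dots$ and clubs
$E^*\supseteq E_0\supseteq E_1\supseteq\dots$ such that
\[
Z(E_n)\cap[\beta,\gamma_n)=\emptyset\quad\text{and}\quad\gamma_{n+1}\in E_n .
\]
Then $\alpha=\sup_n\gamma_n<\delta$ has cofinality $\aleph_0$ and belongs to
every $E_n$. Hence $d_\alpha\cap[\beta,\alpha)=\emptyset$, which is absurd.
\QED{cof}

\section{From $\mu$ to $\mu^+$}

\begin{observation}\label{true}
Let $\mu$ be an infinite aleph.
\begin{enumerate}
\item If $\lambda>\mu$ is an aleph which embeds into $\cP(\mu)$, \then\
$\lambda$ is not measurable.
\item If $\mu^+$ is a true successor, \then\ it is regular and not measurable.
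\end{enumerate}
\end{observation}

\Proof 1) Let $\langle X_\xi:\xi<\lambda\rangle$ be distinct subsets of $\mu$,
and let $U$ be a $\lambda$-complete ultrafilter on $\lambda$. For $\alpha<\mu$,
one of $\{\xi:\alpha\in X_\xi\}$ and its complement is in $U$. The intersection
of these $\mu$ sets is in $U$ and has at most one element. So $U$ is principal.

2) If $X\subseteq\mu^+$ is unbounded, $(\xi,\alpha)\mapsto e_\xi(\alpha)$ maps
$(X\setminus\{0\})\times\mu$ onto $\mu^+$, so $|X|>\mu$. The sets
$\{(\alpha,\beta):e_\xi(\alpha)<e_\xi(\beta)\}\subseteq\mu\times\mu$ are
distinct for distinct $\xi$, so part (1) applies. \QED{true}

The next claim uses no choice.

\begin{claim}\label{up}
Assume
\begin{description}
\item[(a)] $\mu$ is an aleph and $\mu>\cf(\mu)=\kappa>\aleph_0$,
\item[(b)] $\langle\mu_j:j<\kappa\rangle\in M$ is increasing with limit $\mu$,
\item[(c)] $\theta<\mu$, and $\cf^M(\alpha)\leq\theta$ whenever $\alpha<\mu$
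and $\cf(\alpha)=\aleph_0$.
\end{description}
\Then\ $\delta=(\mu^+)^M$ has uncountable cofinality.
\end{claim}

\Proof Suppose $\cf(\delta)=\aleph_0$. In $M$ choose functions $e_\xi$ from
$\mu$ onto $\xi$, for $0<\xi<\delta$, and unbounded sets
$d_\alpha\subseteq\alpha$ of order type $\cf^M(\alpha)$, for limit
$\alpha<\mu$.

Let $x,x'$ vary over the unbounded subsets of $\delta$ of order type $\omega$.
For $j<\kappa$ let $K_j(x)$ be the least set $K\supseteq x$ such that
$e_\xi(\alpha)\in K$ whenever $0<\xi\in K$ and $\alpha<\mu_j$.
\begin{description}
\item[$(*)_1$] For any $x,x'$, we have $K_j(x)=K_j(x')$ for all large enough
$j<\kappa$.
\end{description}
[Why? The sets $K_j(x)$ increase with $j$, and their union is $\delta$ because
$x$ is unbounded. As $\kappa$ is regular and uncountable, $x'\subseteq K_j(x)$
for large $j$, and then $K_j(x')\subseteq K_j(x)$. The converse is symmetric.]
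\begin{description}
\item[$(*)_2$] $\otp(K_j(x))$ is an ordinal $<\mu$ of cofinality $\aleph_0$.
\end{description}
[Why? $K_j(x)$ is the image of a subset of $x\times{}^{\omega>}\mu_j$, so its
cardinality is less than the aleph $\mu$. It is unbounded in $\delta$.]

Let $\alpha=\otp(K_j(x))$, and let $s_j(x)$ be the image of $d_\alpha$ under
the increasing enumeration of $K_j(x)$. Then $s_j(x)$ is unbounded in $\delta$,
has order type $\leq\theta$ by (c), and depends only on the set $K_j(x)$. For
$k<\kappa$ put
\[
Z(x,k)=\bigcup\{s_j(x):k\leq j<\kappa\}.
\]
The family of all the sets $Z(x,k)$ is definable, and each of them has
cardinality at most $\max\{\kappa,|\theta|\}<\mu$.

We check $(*)$ of \ref{count}. Fix $x$ and $\beta<\delta$. Each $s_j(x)$ meets
$[\beta,\gamma)$ for some $\gamma\in x$. As $x$ is countable, one $\gamma$
serves for unboundedly many $j<\kappa$. By $(*)_1$, for every $x'$ and $k$
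there is $j\geq k$ such that $s_j(x')=s_j(x)$ meets $[\beta,\gamma)$. So every
$Z(x',k)$ meets $[\beta,\gamma)$.

By \ref{count}, $Z(x,0)$ has order type $\delta>\mu$, a contradiction.
\QED{up}

The following includes Theorem \ref{A}.

\begin{theorem}\label{succ}
Assume
\begin{description}
\item[(a)] $\mu$ is a singular aleph,
\item[(b)] either $\cf(\mu)>\aleph_0$ and $\otimes^\omega_\mu$ holds, or
${}^\omega\mu$ can be well ordered,
\item[(c)] DC holds, or $\cP(\rho)$ can be well ordered for every $\rho<\mu$.
\end{description}
\Then\ $\mu^+$ is a true successor, hence regular and not measurable.
\end{theorem}

\Proof Let $p$ code an increasing cofinal sequence in $\mu$ of length
$\cf(\mu)$, together with a witness to $\otimes^\omega_\mu$ or an enumeration of
${}^\omega\mu$. So $\mu$ is singular in $M$. Also there is $\theta<\mu$ which
bounds the ordinals below $\mu$ that are regular in $M$ and have cofinality
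$\aleph_0$. Let $\delta=(\mu^+)^M$.
\begin{description}
\item[$(*)_1$] If $\alpha<\delta$ and $\cf(\alpha)=\aleph_0$ then
$\cf^M(\alpha)\leq\theta$.
\end{description}
[Why? $\cf^M(\alpha)$ is regular in $M$ and $\leq\mu$, hence $<\mu$, and its
cofinality is $\aleph_0$.]
\begin{description}
\item[$(*)_2$] $\cf(\delta)>\aleph_0$.
\end{description}
[Why? If $\cf(\mu)>\aleph_0$ use \ref{up}. Otherwise ${}^\omega\mu\subseteq M$,
and by K\"onig's theorem $M$ has an injection of $\delta$ into ${}^\omega\mu$.
It codes each member of ${}^\omega\delta$ by a member of
${}^{\omega\times\omega}\mu$. So ${}^\omega\delta\subseteq M$, while $\delta$
is regular and uncountable in $M$.]

Suppose $\delta<\mu^+$. Then $\rho=\cf(\delta)\leq\mu$, and $\rho\neq\mu$ as
$\mu$ is singular. By \ref{cof}, $|\delta|\leq\max\{\rho,|\theta|\}<\mu$, which
is absurd. So $\delta=\mu^+$, and $M$ contains the required sequence of
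surjections. Now apply \ref{true}(2). \QED{succ}

\begin{conclusion}\label{concl1}
\begin{enumerate}
\item {\em [ZF]} If $\mu>\cf(\mu)>\aleph_0$ and the family of bounded subsets
of $\mu$ can be well ordered (e.g.\ $|\cH(\mu)|=\mu$), \then\ $\mu^+$ is
regular and not measurable.
\item {\em [DC]} If every $[\lambda]^{\aleph_0}$ can be well ordered, \then\
the successor of every singular aleph is a true successor. In particular no
two consecutive alephs are singular.
\item {\em [DC]} If $\mu>\cf(\mu)>\aleph_0$ and there is a ladder system on
$\mu$, \then\ there is one on $\mu^+$.
\end{enumerate}
\end{conclusion}

\Proof In (1) the well ordering gives a ladder system on $\mu$, and the second
alternative of \ref{succ}(c). Part (2) is immediate from \ref{succ}. In (3) we
can take $\theta=\omega$ in the last proof, and use $(*)_1$ there.
\QED{concl1}

\section{The first missing sequence}

Sections 3--5 prove the following form of Theorem \ref{B}.

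\begin{theorem}\label{closed}
{\em [DC]} Let $\kappa$ be an infinite aleph and $\lambda\geq2$ an ordinal. If
$\cP(\kappa)\subseteq M$ and ${}^\omega\lambda\subseteq M$, \then\
${}^\kappa\lambda\subseteq M$.
\end{theorem}

\begin{hypothesis}\label{hyp}{\em
Until the end of the proof of \ref{closed} we assume DC, and that the theorem
fails for $p$ and $\lambda$. Let $\kappa$ be least for which it fails; so
$\kappa>\aleph_0$. Let $\mu\leq\lambda$ be the least ordinal with
${}^\kappa\mu\not\subseteq M$. Let $\nu=(2^\kappa)^M$. The ordinals $\mu$ and
$\nu$ need not be alephs in $\bV$.}
\end{hypothesis}

\begin{observation}\label{basic}
\begin{enumerate}
\item ${}^{\kappa>}\mu\subseteq M$, and ${}^\kappa\alpha\subseteq M$ for
$\alpha<\mu$.
\item In $M$, $|\alpha|^\kappa<\mu$ for every $\alpha<\mu$. So $\mu$ is a
cardinal of $M$, and $\nu<\mu$.
\item In $M$ there is a one-to-one function $\cd$ from the set of all partial
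functions from $\kappa$ to $\mu$ with bounded range, into $\mu$.
\item $\cf(\mu)=\kappa$, so $\kappa$ is regular.
\item If $\alpha<\mu$ and $\cf^M(\alpha)>\kappa$ \then\ $\cf(\alpha)>\kappa$.
\item $\cf^M(\mu)=\kappa$.
\end{enumerate}
\end{observation}

\Proof 1) Use the minimality of $\kappa$ and of $\mu$. Note that for $j<\kappa$
a bijection between $j$ and $|j|$ is coded by a subset of $\kappa$, so is in
$M$.

2) Otherwise $M$ has an injection of $\mu$ into ${}^\kappa\alpha$. It codes
each member of ${}^\kappa\mu$ by a member of ${}^{\kappa\times\kappa}\alpha$, so
${}^\kappa\mu\subseteq M$. Note that $2<\mu$, as $\cP(\kappa)\subseteq M$.

3) By (1) these functions are in $M$, and by (2) there are at most $\mu$ of
them there.

4) Let $u\in{}^\kappa\mu\setminus M$. Its range is unbounded, so
$\sigma=\cf(\mu)\leq\kappa$. If $\sigma<\kappa$, let
$\langle\mu_j:j<\sigma\rangle$ be cofinal in $\mu$. By (1) the sequence
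$\langle\cd(u\cap(\kappa\times\mu_j)):j<\sigma\rangle$ is in $M$, and hence so
is $u$.

5) By (1).

6) Let $\delta=\cf^M(\mu)$, so $\cf(\delta)=\kappa$. If $\delta<\mu$ then
$\delta=\kappa$ by (5). If $\delta=\mu$, then \ref{cof} with $\theta=\omega$
gives $|\mu|=\kappa$. A well ordering of $\kappa$ of type $\mu$ then belongs to
$M$, contradicting (2). \QED{basic}

\begin{definition}
A set $Z\subseteq\mu$ is \emph{small} if $Z\subseteq\bigcup_{j<\kappa}Z_j$ for
some $\subseteq$-increasing sequence of sets $Z_j\subseteq\mu$, each of which
belongs to $M$ and has cardinality $\leq\nu$ there. The sequence itself need
not be in $M$.
\end{definition}

\begin{observation}\label{small}
Let $S\in M$ be the family of subsets of $\mu$ in $M$ of $M$-cardinality
$\leq\nu$.
\begin{enumerate}
\item If $P\in M$ maps $\kappa\times\mu$ into $S$ and $w$ is a partial function
from $\kappa$ to $\mu$, \then\ $\bigcup_jP(j,w(j))$ is small. In particular
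$\rang(w)$ is small.
\item If $Z$ is small and $\delta\in(\nu,\mu)$ is regular in $M$, \then\
$Z\cap\delta$ is bounded in $\delta$.
\item If $Z$ is small and $F\in M$ maps $[\mu]^{<\kappa}$ into $S$, \then\
$\bigcup\{F(x):x\in[Z]^{<\kappa}\}$ is small.
\end{enumerate}
\end{observation}

\Proof 1) The union over the indices below any $j<\kappa$ is in $S$, since
$w\rest j\in M$.

2) Each $Z_j\cap\delta$ is bounded, and $\cf(\delta)>\kappa$ by
\ref{basic}(5).

3) As $\kappa$ is regular, each $x\in[Z]^{<\kappa}$ is included in some $Z_j$.
By \ref{basic}(1), $[Z_j]^{<\kappa}$ is the same in $M$ and in $\bV$. As
$\nu^\kappa=\nu$ in $M$, the set $\bigcup\{F(x):x\in[Z_j]^{<\kappa}\}$ is in
$S$. \QED{small}

\begin{claim}\label{closure}
Assume $\cZ$ is a definable family of subsets of $\mu$, closed under finite
intersections, which has a small member. \Then\ some small set $Y\in M$
includes a member of $\cZ$.
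\end{claim}

\Proof For countable $x\subseteq\mu$ let $h(x)$ be the first $y\subseteq\mu$,
in the well ordering of $M$, which differs from $x$ by a finite set. For
$Z\subseteq\mu$ let
\[
\cl(Z)=Z\cup\bigcup\{h(x):x\subseteq Z\text{ countable}\}.
\]
This operation is monotone, and it preserves smallness by \ref{small}(3). So
$Y=\bigcap\{\cl(Z):Z\in\cZ\}$ is small. It is definable, so $Y\in M$.

Suppose $Y$ includes no member of $\cZ$. Then for each $Z\in\cZ$ there are
$\alpha\in Z$ and $Z'\in\cZ$ with $\alpha\notin\cl(Z')$. Replacing $Z'$ by
$Z'\cap Z$, we may assume $Z'\subseteq Z$. By DC there are
$Z_0\supseteq Z_1\supseteq\dots$ in $\cZ$ and
$\alpha_n\in Z_n\setminus\cl(Z_{n+1})$. The $\alpha_n$ are distinct. Let
$x_n=\{\alpha_m:m>n\}\subseteq Z_{n+1}$. The set $h(x_n)$ does not depend on
$n$, and contains all but finitely many $\alpha_m$. So for large $n$ we have
$\alpha_n\in h(x_n)\subseteq\cl(Z_{n+1})$, a contradiction. \QED{closure}

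\section{Bounding functions}

We keep Hypothesis \ref{hyp}. We shall apply inside $M$ the following part of
the pcf theorem ([Sh-g, Ch.~I]; see also [AbMg, \S\S3,4]).

\begin{fact}\label{pcf}
{\em [ZFC]} Let $\ga\neq\emptyset$ be a set of regular cardinals with
$|\ga|<\min\ga$. \Then\ $\pcf(\ga)$ has a largest element $\theta$, which is
regular, and $\min\ga\leq\theta\leq|\prod\ga|$. The function
$\gb\mapsto\max\pcf(\gb)$ is monotone, and
$I=\{\gb\subseteq\ga:\pcf(\gb)\subseteq\theta\}$ is a proper ideal. There is a
$<_I$-increasing sequence of length $\theta$ which is cofinal in
$(\prod\ga,<_I)$.
\end{fact}

\begin{lemma}\label{bound}
Assume $\langle\lambda_i:i<\kappa\rangle\in M$ is a sequence, without
repetitions, of regular cardinals of $M$ from the interval $(\nu,\mu)$. \Then\
for every $u\in\prod_{i<\kappa}\lambda_i$ there is
$f\in M\cap\prod_{i<\kappa}\lambda_i$ with $u\leq f$.
\end{lemma}

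\Proof For $C\subseteq\kappa$ let $\Pi_C=\prod_{i\in C}\lambda_i$, computed in
$\bV$. Call $u\in\Pi_C$ \emph{tame} if $u\leq f$ for some $f\in\Pi_C\cap M$,
and \emph{wild} otherwise. Let
\[
J=\{C\subseteq\kappa:\text{every member of }\Pi_C\text{ is tame}\}.
\]
As $\cP(\kappa)\subseteq M$, the set $J$ is an ideal, and being definable it
belongs to $M$. Assume toward a contradiction that $\kappa\notin J$.

\Step{A}{A filter in $M$.}

For $c\subseteq\kappa$ let $\tau(c)=\max\pcf\{\lambda_i:i\in c\}$, computed in
$M$, with $\tau(\emptyset)=0$.
\begin{description}
\item[$(*)_1$] There are $B\subseteq\kappa$ with $B\notin J$, and a proper
$\aleph_1$-complete filter $D\in M$ on $\kappa$ containing the end segments,
such that
\[
\{j<\kappa:\tau(C\cap j)=\tau(B\cap j)\}\in D
\quad\text{for all }C\subseteq B,\ C\notin J.
\]
\end{description}
[Why? Work in $M$, and suppose that for every $B\notin J$ the required sets
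generate the improper $\aleph_1$-complete filter. Then we can choose subsets
$C_n(B)\notin J$ of $B$, for $n<\omega$, and $j(B)<\kappa$, such that
\[
j(B)\leq j<\kappa\ \Rightarrow\ (\exists n)\
\tau(C_n(B)\cap j)<\tau(B\cap j).
\]
Let $\mathcal X$ be the closure of $\{\kappa\}$ under the operations $C_n$. It
is countable, so some $j<\kappa$ is above $j(B)$ for all $B\in\mathcal X$. Then
$\{\tau(B\cap j):B\in\mathcal X\}$ has no least element, a contradiction.]

Fix $B$ and $D$. A countable sequence of subsets of $\kappa$ is in $M$, so $D$
is $\aleph_1$-complete in $\bV$ too. By DC, $<_D$ is well founded. From now on
$j$ ranges over the interval $(\min B,\kappa)$, and ``almost all'' refers to
$D$.

\Step{B}{Local scales.}

By \ref{basic}(1), $\Pi_{B\cap j}\subseteq M$. Let
\[
\theta_j=\tau(B\cap j),\qquad
I_j=\{c\subseteq B\cap j:\tau(c)<\theta_j\},\qquad
\Theta=\prod_j\theta_j .
\]
Each $\theta_j$ is regular in $M$, and $\nu<\theta_j<\mu$ by \ref{pcf} and
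\ref{basic}(2),(4). So $\cf(\theta_j)>\kappa$. By $(*)_1$, if $C\subseteq B$
and $C\notin J$, then $C\cap j\notin I_j$ for almost all $j$.

Using \ref{pcf}, choose in $M$ a system
$\langle f^j_\zeta:\zeta<\theta_j\rangle$ of $<_{I_j}$-increasing cofinal
sequences in the products $\Pi_{B\cap j}$. For $v\in\Pi_{B\cap j}$ let
\[
r_j(v)=\min\{\zeta:v\leq_{I_j}f^j_\zeta\}.
\]
For $u\in\Pi_B$ define $\hat u\in\Theta$, and for $w\in\Theta\cap M$ define
$\check w\in\Pi_B\cap M$, by
\[
\hat u(j)=r_j(u\rest j),\qquad
\check w(i)=\sup\{f^j_{w(j)}(i):j>i\}.
\]
The functions $r_j$ are monotone, and $u\in M$ implies $\hat u\in M$. Hence
\begin{description}
\item[$(*)_2$] if $u\in\Pi_B$ is tame, then $\hat u\leq w$ for some
$w\in\Theta\cap M$.
\end{description}
Next,
\begin{description}
\item[$(*)_3$] if $v\in\Pi_{B\cap j}$ and $v\geq f^j_\zeta$ on a set not in
$I_j$, then $r_j(v)\geq\zeta$.
\end{description}
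[Why? If $\eta=r_j(v)<\zeta$ then $v\leq_{I_j}f^j_\eta<_{I_j}f^j_\zeta$.]
\begin{description}
\item[$(*)_4$] If $u\in\Pi_B$, $w\in\Theta\cap M$, and $u\geq\check w$ on a set
$C\notin J$, then $w\leq_D\hat u$.
\end{description}
[Why? For almost all $j$ we have $C\cap j\notin I_j$, and $u\geq f^j_{w(j)}$ on
$C\cap j$. Apply $(*)_3$.]
\begin{description}
\item[$(*)_5$] If $u\in\Pi_B$ is wild, then $w<_D\hat u$ for every
$w\in\Theta\cap M$.
\end{description}
[Why? Let $w'=w+1$ and $C=\{i\in B:u(i)\geq\check w'(i)\}$. The restriction of
$u$ to $B\setminus C$ is tame, so $C\notin J$. Apply $(*)_4$ to $w'$.]

\Step{C}{There is no critical function.}

For functions $u,q$ with the same domain, write $u\prec q$ if
$u(i)<\max\{q(i),1\}$ for all $i$. Call $q\in\Pi_B$ \emph{critical} if
\begin{description}
\item[(i)] $q$ is wild,
\item[(ii)] every nonzero value of $q$ has cofinality $>\kappa$,
\item[(iii)] every $u\prec q$ is tame.
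\end{description}
We first show
\begin{description}
\item[$(*)_6$] if $q,q'$ are critical then $\hat q=_D\hat q'$.
\end{description}
[Why? Let $w=\hat q'$ and define $u\in\Pi_B$ by
\[
u(i)=\sup\{f^j_{w(j)}(i):j>i,\ f^j_{w(j)}(i)<q(i)\}.
\]
By (ii), $u\prec q$, so $u$ is tame. By $(*)_2$, and $(*)_5$ applied to $q'$,
we get $\hat u<_Dw$. Now consider any $j$ with $w(j)<\hat q(j)$. By the
definition of $r_j$, the set $\{i\in B\cap j:f^j_{w(j)}(i)<q(i)\}$ is not in
$I_j$. On this set $u\geq f^j_{w(j)}$, so $\hat u(j)\geq w(j)$ by $(*)_3$.
Therefore $\hat q\leq_Dw=\hat q'$. The converse is symmetric.]

Suppose $q$ is critical, and let
\[
\cZ=\{X\subseteq\mu:\hat q(j)\in X\text{ for almost all }j\}.
\]
By $(*)_6$ this filter does not depend on $q$, so it is definable. It contains
the small set $\rang(\hat q)$. By \ref{closure} there is a small
$Y\in\cZ\cap M$. Put $w(j)=\sup(Y\cap\theta_j)$. Then $w\in\Theta\cap M$ by
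\ref{small}(2), and $\hat q\leq_Dw$. This contradicts $(*)_5$.

\Step{D}{A small set with tame projections.}

As $B\notin J$, there are wild members of $\Pi_B$. Choose $w^*$ which is
$<_D$-minimal in $\{\hat u:u\in\Pi_B\text{ is wild}\}$.

Working in $M$, fix a large regular $\chi$. For each $j$ and $\zeta<\theta_j$,
choose an elementary submodel $N_{j,\zeta}$ of $(\cH(\chi),\in)$ of cardinality
$\nu$ which includes $\nu+1$, is closed under $\kappa$-sequences, and contains
$\langle\lambda_i:i<\kappa\rangle$, $r_j$ and $\zeta$. This is possible since
$\nu^\kappa=\nu$ in $M$. Back in $\bV$, let
\[
Z=\mu\cap\bigcup_jN_{j,w^*(j)} .
\]
By \ref{small}(1), $Z$ is small. It contains $0$ and every $\lambda_i$. Also,
by elementarity,
\begin{description}
\item[$(*)_7$] if $\beta<z\in Z$ and $\cf^M(z)\leq\nu$, then $Z$ meets
$[\beta,z)$.
\end{description}

Fix $f\in\Pi_B\cap M$, and let
$f^Z(i)=\min(Z\setminus f(i))\leq\lambda_i$ for $i\in B$.
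\begin{description}
\item[$(*)_8$] Every $u\prec f^Z$ is tame.
\end{description}
[Why? By $(*)_5$, $\hat f(j)<w^*(j)$ for almost all $j$. Fix such a $j$, and
put $\zeta=w^*(j)$ and $N=N_{j,\zeta}$. For $i\in B\cap j$ let $h(i)$ be the
least ordinal in $N$ which is $\geq f(i)$. Then $h\in M$, so $h\in N$ by
closure, and $f^Z(i)\leq h(i)\leq\lambda_i$.

Suppose $v\prec h$ and $v\in N$. The values of $v$ are in $N$, so
$v\leq f\rest j$ by the choice of $h$. Hence $r_j(v)\leq\hat f(j)<\zeta$. As
$h,r_j,\zeta\in N$, elementarity gives $r_j(v)<\zeta$ for \emph{every}
$v\prec h$ in $M$. This applies to $v=u\rest j$.

Thus $\hat u<_Dw^*$, and $u$ is tame by the choice of $w^*$.]

Let $C_f=\{i\in B:f^Z(i)=\lambda_i\}$. Any member of $\Pi_{C_f}$, extended by
zeros, is $\prec f^Z$. So $C_f\in J$ by $(*)_8$. Let $u_f\in\Pi_B$ be equal to
$f^Z$ on $B\setminus C_f$ and to $0$ on $C_f$.
\begin{description}
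\item[$(*)_9$] $u_f$ is tame, its values are in $Z$, and $u_f\geq f$ on the set
$B\setminus C_f\notin J$.
\end{description}
[Why? Only tameness needs proof. Let $q(i)=u_f(i)$ if $u_f(i)>f(i)$, and
$q(i)=0$ otherwise. If $q(i)\neq0$, then $q(i)\in Z$ and $Z$ misses the
nonempty interval $[f(i),q(i))$. So $\cf^M(q(i))>\nu$ by $(*)_7$, and
$\cf(q(i))>\kappa$ by \ref{basic}(5). Thus $q$ satisfies (ii), and it satisfies
(iii) by $(*)_8$. By Step C, $q$ is tame. Finally $u_f\leq\max\{q,f\}$.]

\Step{E}{A small interleaving set.}

Say that $X\subseteq\mu$ \emph{interleaves} if for every $w\in\Theta\cap M$
there is $w'\in\Theta\cap M$ such that $X$ meets $[w(j),w'(j)]$ for almost all
$j$. Let
\[
W=\{r_j(v):\min B<j<\kappa,\ v\in\Pi_{B\cap j},\ \rang(v)\subseteq Z\}.
\]
This set is small. Indeed, for $x\in[\mu]^{<\kappa}$ there are, in $M$, at most
$\nu$ pairs $(j,v)$ with $\rang(v)\subseteq x$, so \ref{small}(3) applies.
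\begin{description}
\item[$(*)_{10}$] $W$ interleaves.
\end{description}
[Why? Given $w\in\Theta\cap M$, let $f=\check w$ and $u=u_f$. By $(*)_9$ and
$(*)_4$, $w\leq_D\hat u$. By $(*)_9$ and $(*)_2$, $\hat u\leq w'$ for some
$w'\in\Theta\cap M$. By $(*)_9$ again, $\hat u(j)\in W$ for all $j$.]

\Step{F}{The contradiction.}

For $X\subseteq\mu$ let $X^*\subseteq\mu$ be the set of suprema of nonempty
countable subsets of $X$. Let $\cZ$ be the family of all sets
$X_0^*\cap\dots\cap X_n^*$ where $n<\omega$ and each $X_m$ interleaves. It is
definable and closed under finite intersections. It contains $W^*$, which is
small by \ref{small}(3). By \ref{closure} there are a small $Y\in M$ and
interleaving sets $X_0,\dots,X_n$ with $X_0^*\cap\dots\cap X_n^*\subseteq Y$.

Put $w_0(j)=\sup(Y\cap\theta_j)+1$, so $w_0\in\Theta\cap M$. By induction on
$k<\omega$ choose $w_{k+1}\geq w_k$ in $\Theta\cap M$ such that, for almost all
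$j$, each of $X_0,\dots,X_n$ meets $[w_k(j),w_{k+1}(j)]$. As $D$ is
$\aleph_1$-complete, some $j$ works for all $k$. Let $\alpha=\sup_kw_k(j)$.
Then $\alpha\in X_m^*$ for every $m\leq n$, so $\alpha\in Y$. Also
$\alpha<\theta_j$, since $\cf(\theta_j)>\kappa$. But
$\alpha\geq w_0(j)>\sup(Y\cap\theta_j)$, a contradiction. \QED{bound}

\section{Well ordering ${}^\kappa\lambda$}

\begin{claim}\label{descent}
Assume Hypothesis \ref{hyp}. Let $u\in{}^\kappa\mu$ and
$h\in M\cap{}^\kappa(\mu+1)$, with $u\leq h$. \Then\ there is $h'\in M$ such
that $u\leq h'\leq h$, and $h'(i)<h(i)$ whenever $u(i)<h(i)$.
\end{claim}

\Proof Let $A=\{i:u(i)<h(i)\}$, so $A\in M$. For $i\in A$ let
$\sigma_i=\cf^M(h(i))$; by \ref{basic}(6), $\sigma_i<\mu$. In $M$ choose
increasing cofinal functions $e_i:\sigma_i\to h(i)$. Let $v(i)$ be the least
$\xi$ with $e_i(\xi)\geq u(i)$. It is enough to find
$f\in M\cap\prod_{i\in A}\sigma_i$ with $v\leq f$. For then we put
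$h'(i)=e_i(f(i))$ on $A$, and $h'=h$ elsewhere.

The restriction of $v$ to $\{i\in A:\sigma_i\leq\nu\}$ is itself in $M$, by
\ref{basic}(1),(2). For the other coordinates let
$\ga=\{\sigma_i:i\in A,\ \sigma_i>\nu\}\in M$, and for $\sigma\in\ga$ put
\[
\bar v(\sigma)=\sup\{v(i):i\in A,\ \sigma_i=\sigma\}.
\]
By \ref{basic}(5), $\bar v\in\prod\ga$. If $|\ga|^M<\kappa$ then $\bar v\in M$.
Otherwise $|\ga|^M=\kappa$, and \ref{bound} applies to an enumeration of $\ga$
in $M$. Either way $\bar v\leq\bar f$ for some $\bar f\in M\cap\prod\ga$, and we
put $f(i)=\bar f(\sigma_i)$. \QED{descent}

\noindent{\sc Proof of \ref{closed}:}\quad Assume \ref{hyp} and let
$g\in{}^\kappa\mu$. By \ref{basic}(3),(4) we can define $u\in{}^\kappa\mu$ by
$u(j)=\cd(g\rest j)$. Let $h_0$ be constantly $\mu$, and obtain $h_{n+1}\in M$
from $u$ and $h_n$ by \ref{descent}. For each $j$ the ordinals $h_n(j)$
strictly decrease until they reach $u(j)$. As $\kappa$ is regular and
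uncountable, for some $n$ the set $A=\{j:h_n(j)=u(j)\}$ is unbounded in
$\kappa$. Now $A\in M$, so
\[
g=\bigcup_{j\in A}\cd^{-1}(h_n(j))\in M .
\]
Thus ${}^\kappa\mu\subseteq M$, contrary to the choice of $\mu$. \QED{closed}

\noindent{\sc Proof of \ref{B}:}\quad Both $\cP(\kappa)$ and ${}^\omega\lambda$
embed into ${}^\kappa\lambda$, which gives one direction. For the other, let
$p$ code enumerations of $\cP(\kappa)$ and ${}^\omega\lambda$. By \ref{closed},
${}^\kappa\lambda\subseteq M$, and $M$ has a definable well ordering. \QED{B}

From here on $\kappa$ and $\mu$ are no longer those of \ref{hyp}.

\begin{conclusion}\label{concl2}
{\em [DC]} Assume $\mu$ is an aleph and $\mu>\cf(\mu)=\kappa>\aleph_0$. Let
$\cB$ be the family of bounded subsets of $\mu$.
\begin{enumerate}
\item If $\cB\subseteq\HOD_p$ \then\ $\cP(\mu)\subseteq\HOD_p$.
\item If $\cB$ can be well ordered, \then\ $2^\mu$ is an aleph, $\mu^+$ is
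regular, and no aleph in $(\mu,2^\mu]$ is measurable.
\item If $\cP(\kappa)$ and ${}^\omega\mu$ can be well ordered, \then\
$\mu^\kappa$ is an aleph, $\mu^+$ is regular, and no aleph in
$(\mu,\mu^\kappa]$ is measurable.
\end{enumerate}
\end{conclusion}

\Proof 1) The family $\cB$ is definable, so $\cB\in M$. Fix in $M$ a bijection
between $\cB$ and an ordinal $\lambda$. As $\cf(\mu)>\aleph_0$, an
$\omega$-sequence of members of $\cB$ is coded by a single member of $\cB$.
Hence ${}^\omega\lambda\subseteq M$. Also $\cP(\kappa)\subseteq\cB\subseteq M$.
By \ref{closed}, every $\kappa$-sequence of members of $\cB$ is in $M$. Every
subset of $\mu$ is the union of such a sequence.

2) Apply part (1) with $p$ coding an enumeration of $\cB$. Then use
\ref{concl1}(1) and \ref{true}(1).

3) By \ref{B}, \ref{succ} and \ref{true}(1), since ${}^\kappa\mu$ embeds into
$\cP(\mu)$. \QED{concl2}

\bigskip
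\centerline{\sc REFERENCES}
\begin{description}
\item[\mbox{[AbMg]}] U.~Abraham, M.~Magidor, {\em Cardinal arithmetic}, in
{\bf Handbook of Set Theory}, Springer, 2010, 1149--1227.
\item[\mbox{[ApMg]}] A.~Apter, M.~Magidor, {\em Instances of dependent choice
and the measurability of $\aleph_{\omega+1}$}, Annals of Pure and Applied
Logic, 74(1995):203--219.
\item[\mbox{[BCGHP]}] T.~Benhamou, J.~Cummings, G.~Goldberg, Y.~Hayut,
A.~Poveda, {\em Compactness phenomena in HOD and the optimality of Magidor's
covering theorem}, arXiv:2608.24190.
\item[\mbox{[GH]}] F.~Galvin, A.~Hajnal, {\em Inequalities for cardinal
powers}, Annals of Mathematics, 101(1975):491--498.
\item[\mbox{[Go]}] G.~Goldberg, {\em Strongly compact cardinals and ordinal
definability}, arXiv:2107.00513.
\item[\mbox{[J]}] T.~Jech, {\bf Set Theory}, third edition, Springer, 2003.
\item[\mbox{[Ka]}] A.~Kanamori, {\bf The Higher Infinite}, second edition,
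Springer, 2003.
\item[\mbox{[LrSh 925]}] P.~Larson, S.~Shelah, {\em Splitting stationary sets
from weak forms of Choice}, arXiv:1003.2477.
\item[\mbox{[Sh-g]}] S.~Shelah, {\bf Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.
\item[\mbox{[Sh 497]}] S.~Shelah, {\em Set theory without choice: not
everything on cofinality is possible}, Archive for Mathematical Logic,
36(1997):81--125.
\item[\mbox{[Sh 835]}] S.~Shelah, {\em Pcf without choice}, Archive for
Mathematical Logic, 63(2024):623--654; arXiv:math/0510229.
\item[\mbox{[Sh 1005]}] S.~Shelah, {\em ZF+DC+AX$_4$}, arXiv:1411.7164.
\end{description}

\end{document}
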